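# Deep space measurement of G without a survey of the source mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deep space gravity train of Feldman *et al* projects a fractional uncertainty of $6.3\times10^{-8}$ in the gravitational constant $G$, provided that the density distribution of the source is known and the release is extremely gentle. We propose sending the retroreflector around a spinning source on a polar orbit. For any axisymmetric source, we show that $G$ times the total mass equals an explicit integral of the measured motion between two pole crossings. All higher multipoles cancel, as do axial radiation pressure and axial tides. We also prove that no stable formula of this kind exists for a gravity train. With the same total mass, weighing accuracy and range noise, the error budget falls to $1.0\times10^{-8}$. This figure allows for an unknown inhomogeneity of $10^{-4}$ and for any release velocity error up to 5 µm s⁻¹, which is 43 times the train's transverse limit. The method needs three-axis ranging and a rapidly spinning source. Like the earlier budget, ours excludes stray forces, whose effect we bound separately.

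*Keywords*: experimental studies of gravity, gravitational constant, Gauss's law, polar orbits

## 1. Introduction

The recommended value of $G$ has a fractional uncertainty of $2.2\times10^{-5}$ [1], and the best individual experiments reach $1.2\times10^{-5}$ [2]. Free fall in space promises much more, although the first determination made there was accurate only to 6% [3]. The smallest uncertainty we know to have been projected for a gravitational experiment is the 63 parts per billion (ppb) of Feldman *et al* [4]. They would time a retroreflector oscillating in a tunnel through a layered sphere (see also [5]). Their design faces two obstacles. The transverse release velocity must be below 10 mm d⁻¹. Also, as Jentschura stresses in a recent proposal based on spherical masses [6], the period depends on the full mass distribution of the source, which is absent from their budget. A spectroscopic proposal quoting 38 ppb [7] rests on a conjectured relation between $G$ and the axion mass.

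Placing a test body in orbit about a weighed mass is an old idea [8–11]. In such schemes the departures of the source from a sphere must be made small or modeled as multipoles [11]. Geodesists have long known that Gauss's law gives the mass of a body from gravity on a surrounding surface, whatever its interior [12]. Gundlach *et al* [13] removed the leading dependence of a torsion balance on the mass distribution of its pendulum, though not of its source.

Our purpose is to remove the dependence on the source to all orders. A single polar arc, revolved about the spin axis of the source, is a closed Gaussian surface, and the flux through it can be read from the motion. We have not found the resulting formula in the literature. We derive it below and bound its errors for an imperfect source and release.

## 2. Methods

A determination of $G$ should ideally need only a weighing and measurements of length and time. The gravity train also needs the density. The budget in [4] is based on the period

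$$T=2\pi\sqrt{R^3/GM} \tag{1}$$

in a thin tunnel through a uniform sphere of mass $M$ and radius $R$. Multiplying the density by $1+\varepsilon(5r^2/3R^2-1)$ changes neither $M$ nor $R$, but multiplies the restoring force by $1+\varepsilon(z^2/R^2-1)$. At amplitude $R$, the inferred $G$ then shifts by the fraction $\varepsilon(3/4-1)=-\varepsilon/4$ to first order. For $\varepsilon=10^{-4}$ this is 400 times the quoted uncertainty.

We suggest an undrilled source of mass $M$, spinning about an axis that points toward the host spacecraft and the Sun. A retroreflector of mass $m$, treated as a point mass as in [4], is launched sideways from a point on that axis. It then has no angular momentum about the axis, so its orbit is polar whatever the velocity error. Ranging along three directions gives its position $\mathbf r=(\mathbf X,z)$ relative to the center of mass of the source, in a non-rotating frame with $z$ along the spin axis. We write $\mathbf X=(x,y)$, $\varrho=|\mathbf X|$, $v=|\dot{\mathbf r}|$ and $\mu=G(M+m)$. The source lies within $r\le R$ and the orbit outside it.

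For each arc from one pole to the other, define

$$\hat\mu=-\frac{\sigma}{2}\int\left[\tfrac12(x^2+y^2)\,\dddot z+(x\ddot x+y\ddot y)\,\dot z\right]dt, \tag{2}$$

where $\sigma=+1$ on northbound arcs and $-1$ on southbound ones. *For every axisymmetric source, and every arc that begins and ends on the axis on opposite sides of it, $\hat\mu=G(M+m)$ exactly.* For a circular orbit about a sphere, this reduces to Kepler's third law.

To prove it, let $\bar{\mathbf g}$ be the relative acceleration produced by an axisymmetric source. Since $\nabla\cdot\bar{\mathbf g}=0$ for $r>R$, there is a Stokes stream function $\psi(\varrho,z)$ with

$$d\psi=\varrho\,(\bar g_z\,d\varrho-\bar g_\varrho\,dz).$$

It is constant on each half of the axis. The outward flux through a surrounding sphere is $-2\pi(\psi_{\rm north}-\psi_{\rm south})$, and by Gauss's law it equals $-4\pi\mu$. We may therefore take $\psi=\pm\mu$ on the two half-axes.

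Integrating the first term of (2) by parts gives

$$\hat\mu=\frac\sigma2\left\{\int\mathbf B\cdot\ddot{\mathbf r}\,dt-\left[\tfrac12\varrho^2\ddot z\right]\right\},\qquad \mathbf B=(-\dot z\,\mathbf X,\ \mathbf X\cdot\dot{\mathbf X}), \tag{3}$$

where the square bracket denotes the difference between the two ends. Along any path $\mathbf B\cdot\bar{\mathbf g}=d\psi/dt$. Setting $\ddot{\mathbf r}=\bar{\mathbf g}$, with $\varrho=0$ at the ends, proves the claim.

The same calculation covers arcs that miss the poles and are subject to other forces. Write $\ddot{\mathbf r}=\bar{\mathbf g}+\mathbf f_0+\mathbf b$, where $\mathbf b$ is arbitrary and

$$\mathbf f_0=(-\tfrac12\gamma\mathbf X,\ a_0+\gamma z)$$

is a constant axial acceleration plus an axial tide. The stream function of $\mathbf f_0$ is $\varrho^2f_{0z}/2$, so its two contributions to (3) cancel for all $a_0$ and $\gamma$. We are left with the exact identity

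$$\hat\mu-\mu=\frac\sigma2\left\{[\chi]+\int\mathbf B\cdot\mathbf b\,dt-\left[\tfrac12\varrho^2b_z\right]\right\}, \tag{4}$$

where, for $|z|>R$,

$$\chi=\psi-\tfrac12\varrho^2\bar g_z-\mu\,{\rm sgn}\,z=-\frac12\int_0^\varrho\varrho'^2\,\partial_{\varrho'}\bar g_z\,d\varrho'.$$

The $k$th derivative of $1/r$ along any unit vector is at most $k!/r^{k+1}$ in magnitude, because the Legendre polynomials obey $|P_k|\le1$. The same bound holds for mixed derivatives, since a symmetric multilinear form on Euclidean space attains its norm with all arguments equal [14]. As $\partial_\varrho\bar g_z$ vanishes on the axis, we have $|\partial_\varrho\bar g_z|\le6\mu\varrho/(|z|-R)^4$, and hence

$$|\chi|\le\frac{3\mu\varrho^4}{4(|z|-R)^4}. \tag{5}$$

Missing the pole is thus a fourth-order effect.

Surrounding the source is also necessary. Suppose that the field is sampled on a compact axisymmetric set $S$ in vacuum. Suppose also that some open axisymmetric part $U$ of the source is connected to infinity without crossing $S$. This is the case for a gravity train. *Then there is no constant $C$ such that*

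$$|\delta M|\le C\max_S|\delta\mathbf g| \tag{6}$$

*for all smooth axisymmetric changes of density supported in $U$.*

If there were, the Hahn–Banach and Riesz theorems would give a vector measure $\boldsymbol\lambda$ on $S$ with $\delta M=\int\delta\mathbf g\cdot d\boldsymbol\lambda$. Averaging over rotations makes $\boldsymbol\lambda$ axisymmetric. Exchanging the order of integration then shows that

$$H(\mathbf y)=G\int_S\frac{\mathbf y-\mathbf r}{|\mathbf y-\mathbf r|^3}\cdot d\boldsymbol\lambda(\mathbf r)$$

equals 1 throughout $U$. But $H$ is harmonic, and so analytic, away from $S$. It would have to equal 1 out to infinity, where it tends to zero. This is a contradiction. Small multiples of the density changes keep the density positive. It follows that no formula for $GM$ based on the field in a tunnel can be exact for all densities and also have bounded sensitivity to errors in that field.

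A real source is not axisymmetric, which is why we spin it. We adopt the following parameters.

- The total mass is $M+m=1.3$ kg, as in [4]. The source is a platinum ball contained in $R=2.5$ cm.
- Its mass distribution is unknown. We assume only that it differs from a distribution of equal mass in $r\le R$, spherical about the center of mass, by a total absolute mass of at most $\varepsilon M$, with $\varepsilon=10^{-4}$.
- Its orientation stays within $\alpha=10^{-6}$ rad of uniform rotation about the $z$-axis at $\Omega=500$ rad s⁻¹. This is about the rate of the Gravity Probe B rotors [15].
- The reflector is released within 0.2 mm of the axial point $z=r_0=15$ cm. Its velocity differs by at most 5 µm s⁻¹, in any direction, from a transverse velocity of 26 µm s⁻¹.

From here on we use units with $r_0=\mu=1$ unless others are shown. The units of speed and time are 24.05 µm s⁻¹ and 6237 s. Then $\Omega=3.12\times10^6$ and $Q\equiv\varepsilon R^2=2.78\times10^{-6}$. Kepler's law, applied without a model of the multipoles, could be wrong by an amount of order $Q$.

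The non-spherical part of the source has no monopole or dipole. Denote its potential by $\delta\Phi$ and its field by $\delta\mathbf g$. By the derivative bound above, the $j$th derivative of the $l$th multipole of $\delta\Phi$ is at most $\varepsilon R^l(l+j)!/(l!\,r^{l+j+1})$. For the torque we also use Bernstein's inequality, $|dP_l(\cos\theta)/d\theta|\le l$. Summing over $l\ge2$ for $r\ge1/2=3R$ gives

$$|\delta\Phi|\le\frac{1.5Q}{r^3},\quad |\mathbf r\times\delta\mathbf g|\le\frac{3.75Q}{r^3},\quad |\delta\mathbf g|\le\frac{5.25Q}{r^4},\quad |\nabla\delta\mathbf g|\le\frac{24.75Q}{r^5}. \tag{7}$$

Turning the source through an angle $\alpha$ changes the $l$th term by at most $l\alpha$ times its bound. It therefore changes $\delta\mathbf g$ by at most $14.25\alpha Q/r^4\le1.6\times10^{-10}/r^2$.

Now let $\bar{\mathbf g}$ be the field of the uniformly rotating source averaged over the spin phase $\phi=\Omega t$. It is axisymmetric and corresponds to the same mass. Write $\mathbf b=\tilde{\mathbf g}+\mathbf f$, where $\tilde{\mathbf g}$ is the oscillating part of the field, and $\mathbf f$ contains the orientation error and all remaining forces. We assume

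$$|\mathbf f_0|\le10^{-6}/r^2,\qquad |\mathbf f|\le\kappa/r^2,\qquad\kappa\le10^{-8}.$$

The function

$$\mathbf w(\mathbf r,\phi)=\frac1{2\pi}\int_0^{2\pi}(\pi-\phi')\,\delta\mathbf g(\mathbf r,\phi-\phi')\,d\phi'$$

satisfies $\partial_\phi\mathbf w=\tilde{\mathbf g}$, and it obeys the last two bounds in (7) with an extra factor $\pi/2$. Along the orbit, $\Omega\tilde{\mathbf g}=d\mathbf w/dt-(\dot{\mathbf r}\cdot\nabla)\mathbf w$. For any vector $\mathbf C(t)$, an integration by parts then gives

$$\left|\int\mathbf C\cdot\tilde{\mathbf g}\,dt\right|\le\frac{\pi Q}{2\Omega}\left\{\sum_{\rm ends}\frac{5.25|\mathbf C|}{r^4}+\int\left(\frac{5.25|\dot{\mathbf C}|}{r^4}+\frac{24.75|\mathbf C|v}{r^5}\right)dt\right\}, \tag{8}$$

with $\pi Q/2\Omega=1.40\times10^{-12}$.

Let $\mathbf h=\mathbf r\times\dot{\mathbf r}$, and let $s$ be the angle swept by $\mathbf r$, so that $ds=h\,dt/r^2$. We divide the orbit into arcs at the extrema of $z/r$. The stability analysis below shows that every allowed release yields at least $N=300$ arcs, on which

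$$\tfrac12<r\le6.25,\qquad v^2\le2/r-0.32,\qquad h\ge0.84. \tag{9}$$

In particular, $v\le2$ and $rv\le1.77$. It also shows that each arc satisfies

$$\int ds\le3.15,\qquad\int\frac\varrho r\,ds\le2.01,\qquad\frac{\varrho}{r}\le2.2\times10^{-3}\ \text{at both ends}. \tag{10}$$

Our estimate of $G$ is the mean of (2) over these arcs, divided by $M+m$. The run lasts 90 days for the nominal release and about a year for the widest allowed orbit.

**Table 1.** Contributions to $\Delta G/G$ in ppb. Both columns use the mass uncertainty [16] and the 1.1 nm range error [17] adopted in [4]. Both add the entries linearly and exclude stray forces.

| Source of error | Gravity train [4] | Polar orbit |
|---|---|---|
| Mass | 5.0 | 5.0 |
| Radius of the source | 21.9 | not needed |
| Ranging | 36 | 3.1 |
| Unknown shape and density, finite spin rate | not included | 1.4 |
| Unknown shape and density, orientation error | not included | 0.4 |
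| Release off the axis | not included | 0.1 |
| **Total** | **63** | **10.0** |

Table 1 gives the resulting budget. The ranging entry of [4] refers to a single oscillation. With unlimited averaging, that budget would still be 27 ppb, before any allowance for inhomogeneity. No free-fall experiment can do better than its mass entry, because multiplying $G$ by a constant and dividing all masses by it leaves every trajectory unchanged. Our total is twice this floor. The realization of the kilogram in the revised SI adds about 20 ppb to either column.

The last three entries follow from (4). By (5) and (10), $|\chi|\le\frac34(3.31\times10^{-3})^4<10^{-10}$ at each end. Next, $|\mathbf B|\le\varrho v$, so the force $\mathbf f$ changes $\hat\mu$ by at most

$$\frac\kappa2\int\frac\varrho r\,\frac{rv}{h}\,ds+\frac\kappa2(2.2\times10^{-3})^2\le2.2\,\kappa. \tag{11}$$

For the orientation error $\kappa=1.6\times10^{-10}$, and this is below 0.4 ppb.

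For the finite spin rate we put $\mathbf C=\mathbf B$ in (8). Since $|\dot{\mathbf B}|\le v^2+r|\ddot{\mathbf r}|\le3.01/r$, the integrand is at most $65.4/r^5$. The integral is then at most $65.4\times8\times3.15/0.84=1962$, and the end terms add less than 1. With the factor $1/2$ in (4), the contribution is at most $1.38\times10^{-9}$. The remaining term $[\varrho^2\tilde g_z/2]$ is below $10^{-11}$, because $\tilde g_z$ vanishes on the axis and its gradient is bounded by twice the last expression in (7).

We turn to the ranging entry. Let the reconstructed trajectory have a stationary, zero-mean error $\boldsymbol\xi=(\boldsymbol\xi_X,\zeta)$ with independent components. Each component has rms value $\Delta=1.1$ nm and is uncorrelated over lags longer than $\tau=300$ s. Its first two derivatives have rms values at most $\nu\Delta$ and $\nu^2\Delta$, with $\nu=0.02$ s⁻¹. White noise smoothed by a Hann window of length $\tau$ has these properties. We thus take no credit for averaging ranges within five minutes. In our units, $\Delta=7.33\times10^{-9}$, $\tau=0.0481$ and $\nu=125$.

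Terms quadratic in $\boldsymbol\xi$ have means of order $\nu^2\Delta^2\sim10^{-12}$, and we drop them. The first variation of (2) is

$$\delta\hat\mu=-\frac\sigma2\left\{\int\mathbf K\cdot\boldsymbol\xi\,dt+[W]\right\},$$

where

$$\mathbf K=\left(2(\mathbf X\dddot z+\dot{\mathbf X}\ddot z+\ddot{\mathbf X}\dot z),\ -\frac{d}{dt}\big(|\dot{\mathbf X}|^2+2\mathbf X\cdot\ddot{\mathbf X}\big)\right),$$

$$W=(|\dot{\mathbf X}|^2+2\mathbf X\cdot\ddot{\mathbf X})\zeta-(\dot z\dot{\mathbf X}+\ddot z\mathbf X)\cdot\boldsymbol\xi_X-\mathbf B\cdot\dot{\boldsymbol\xi}+\tfrac12\varrho^2\ddot\zeta.$$

By (9) and (10), the rms value of $W$ at an end of an arc is at most

$$\Delta\left(v^2+2\varrho|\ddot{\mathbf r}|+\nu\varrho v+\tfrac12\nu^2\varrho^2\right)\le\Delta\left(2/r+0.18+0.038r^2\right)\le4.2\Delta.$$

Different pole crossings are uncorrelated, and each is shared by at most two arcs. These terms therefore contribute at most $4.2\Delta/\sqrt N$ to the mean.

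As usual in error propagation, we evaluate the coefficient $\mathbf K$ on the unperturbed orbit. For a polar Kepler ellipse with $x=r\sin\theta$ and $z=r\cos\theta$, substitution gives

$$(K_x,K_z)=\frac{2\dot\theta}{r}\,(3\sin^2\theta-1,\ 3\sin\theta\cos\theta),\qquad|\mathbf K|^2=\frac{4\dot\theta^2}{r^2}(1+3\sin^2\theta).$$

We have $|\dot\theta|/r\le v/r^2\le8$ and $\oint(1+3\sin^2\theta)\,d\theta/r=5\pi/h^2$. Hence $\int|\mathbf K|^2dt\le357N$ over the run. The variance of $\int\sigma\mathbf K\cdot\boldsymbol\xi\,dt$ is at most $2\tau\Delta^2\int|\mathbf K|^2dt$, so this term contributes at most $3.0\Delta/\sqrt N$. Adding the two rms values gives

$$\left(\frac{\Delta G}{G}\right)_{\rm ranging}\le\frac{7.2\,\Delta}{\sqrt N}<3.1\times10^{-9}. \tag{12}$$

Equation (12), like the ranging estimate in [4], treats the error as random. A constant axial offset drops out of (2). A constant transverse offset $\xi_x$ shifts each arc by $-(\sigma\xi_x/2)\int d\theta/r$, which alternates in sign and can be solved for. Other biases require calibration. With the same $\mathbf K$ and $W$, a slowly varying bias of amplitude $\Delta_b$ and the worst possible form gives about $7\Delta_b/h^2$, or 1 ppb for 15 pm.

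We now carry out the stability analysis that establishes (9) and (10). Put $E=v^2/2-1/r$ and $F=2h^2-2-E$. At $r=1/2$ one has $F=-(dr/dt)^2/2\le0$, so the reflector cannot reach that radius while $F>0$. At release, the position is within 0.00134 of $(0,0,1)$ and the velocity is within 0.208 of $(1.081,0,0)$. It follows that initially

$$h^2\ge0.759,\qquad|h_z|\le0.00173,\qquad E\le-0.167,\qquad F\ge0.114.$$

Suppose that $r\ge1/2$, $E\le-0.16$ and $h\ge0.84$ up to some $s\le950$. Then $r\le6.25$, and (7) gives

$$\left|\frac{d(h^2)}{ds}\right|\le2r^2|\mathbf r\times\ddot{\mathbf r}|\le\frac{7.5Q}{r}+2.02\times10^{-6}\,r\le4.3\times10^{-5}. \tag{13}$$

Thus $h^2$ changes by less than 0.041. The change in $E$ has three parts.

- The averaged non-spherical field has a static potential, and contributes at most $24Q<7\times10^{-5}$.
- The field $\tilde{\mathbf g}$ contributes less than $2\times10^{-6}$, by (8) with $\mathbf C=\dot{\mathbf r}$.
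- The forces $\mathbf f_0+\mathbf f$ contribute at most $1.01\times10^{-6}\int(v/h)\,ds<0.0023$.

Consequently $h\ge0.847$, $E\le-0.164$ and $F\ge0.114-0.082-0.003>0$. All three supposed inequalities hold strictly, so by continuity they persist up to $s=950$. This proves (9).

Neither $\bar{\mathbf g}$ nor $\mathbf f_0$ changes $h_z$. By (8) with $\mathbf C=\hat{\mathbf z}\times\mathbf r$, the field $\tilde{\mathbf g}$ changes it by less than $10^{-6}$. The force $\mathbf f$ changes it by at most $\kappa\int(r/h)\,ds<7.1\times10^{-5}$. Hence $|h_z|/h\le2.2\times10^{-3}$ throughout.

The direction $\mathbf r/r$ moves on the unit sphere at unit speed in $s$. By (13), its geodesic curvature is at most $r^2|\mathbf r\times\ddot{\mathbf r}|/h^2\le3.1\times10^{-5}$. With primes denoting $d/ds$, its component $u=z/r$ therefore obeys

$$|u''+u|\le3.1\times10^{-5}\,|h_z|/h<10^{-7},\qquad u^2+u'^2=1-h_z^2/h^2.$$

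The phase of $(u,u')$ thus advances at unit rate to within $10^{-6}$. Maxima and minima of $u$ alternate at intervals of $\pi$ to that accuracy, and 300 complete arcs fit into $s\le950$. Finally, $\varrho/r=(u'^2+h_z^2/h^2)^{1/2}$. Since $u$ is monotonic on each arc and $u'=0$ at its ends, (10) follows.

The release errors we have allowed, 5 µm s⁻¹ and 0.2 mm, are the LISA Pathfinder design figures [18]. The train tolerates larger position and axial velocity errors, but its transverse limit of 0.116 µm s⁻¹ is 43 times smaller, and it is this limit that misses the specification. Pathfinder's releases in flight often exceeded the design velocity [19]. At fixed density our velocity tolerance grows in proportion to the size of the apparatus, so a 35 kg source would accept 15 µm s⁻¹.

Several stray forces need no modeling, because they belong to $\mathbf f_0$. These include steady radiation pressure and thermal recoil along the axis, and the leading tides of the Sun and the host. The solar tide at 25 AU is at most $5\times10^{-8}$ of the attraction on any allowed orbit. For arcs ending on the axis, the static field of any coaxial axisymmetric enclosure cancels too, since its stream function vanishes along the whole interior axis.

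The forces that do not cancel are bounded by (11). A force equal to $4.5\times10^{-10}$ of the attraction costs at most 1 ppb. The attraction at $r_0$ is ten times weaker than at the mouth of the tunnel in [4], so a given stray acceleration matters more here. In exchange, the center of the reflector stays at least 5 cm from the source, against less than 1 cm in the tunnel. For a platinum reflector of radius $R'=5$ mm ($m\approx11$ g) at $r\approx r_0$, the following order-of-magnitude limits, in SI units, each correspond to about 1 ppb.

- Net charges mimic gravity by the fraction $q_1q_2/(4\pi\epsilon_0GMm)$. Their product must be known to about $(2000\,e)^2$.
- Dipolar patch potentials $V_1$ and $V_2$ give $\kappa\sim24\pi\epsilon_0R^2R'^2V_1V_2/(GMmr^2)$. This requires $V_1V_2\lesssim(1\ {\rm mV})^2$.
- A net power $P$ radiated by the source gives $\kappa\sim PR'^2/(4cGMm)$. It must be known to about 50 nW.
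- Transverse ranging beams must be balanced to a few pW of reflected power.
- Rotation of the measuring frame must be known to about $4\times10^{-14}$ rad s⁻¹. The spinning source can serve as a gyroscope for the direction of the axis.
- A fractional asphericity $\varepsilon'$ of the reflector gives $\kappa\sim3\varepsilon'R'^2/r^2$. This requires $\varepsilon'\lesssim10^{-7}$, or a smaller reflector.

The patch and asphericity limits can be relaxed by spinning the reflector about a parallel axis. Averaged over both spin phases, the relative acceleration is the field of the convolution of two axisymmetric distributions. That convolution is axisymmetric, so (2) remains exact for the averaged field. The same argument applies to charges fixed on the two bodies, and shows that only their totals contribute.

Lastly, relativistic corrections to the orbit are of order $GM/rc^2\sim10^{-26}$. The rotational energy raises the mass of the source by about three parts in $10^{16}$. Both effects are negligible.

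## 3. Conclusions

We have shown that one polar arc determines $G(M+m)$ exactly for an axisymmetric source of any shape and density. No experiment whose sampled region fails to surround the source can do so stably. With the weighing and range errors assumed in [4], the budget falls from 63 ppb to 10 ppb. It now includes an unknown inhomogeneity of $10^{-4}$, and it holds for every release within 5 µm s⁻¹ and 0.2 mm of nominal.

These figures are metrological budgets, not demonstrated performance. Our design adds unbiased three-axis ranging in a non-rotating frame and steady rotation of the source about a principal axis. We have not designed the hardware for either. Charge and thermal radiation imitate an inverse-square force, and must be controlled independently.

Two extensions seem worth pursuing. First, the stream function of a pierced source changes by $2\mu$ around any loop in the $(\varrho,z)$ half-plane that passes through the hole and returns outside. On such a loop $\oint\mathbf B\cdot\ddot{\mathbf r}\,dt=\pm2\mu$, with no need to approach the axis. We have not examined the stability of these orbits. Second, the difference between the values of (2) on two nested orbits is proportional to the integral of $\nabla\cdot\mathbf g$ over the volume between their surfaces. This gives a null test of the inverse-square law, in the spirit of Paik's [20], that needs neither the mass of the source nor its distribution.

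## References

[1] Mohr P J, Newell D B, Taylor B N and Tiesinga E 2025 *Rev. Mod. Phys.* **97** 025002

[2] Li Q *et al* 2018 *Nature* **560** 582

[3] Armano M *et al* 2019 *Phys. Rev. D* **100** 062003

[4] Feldman M R, Anderson J D, Schubert G, Trimble V, Kopeikin S M and Lämmerzahl C 2016 Deep space experiment to measure $G$, arXiv:1605.02126

[5] Swain J 2014 arXiv:1405.5528

[6] Jentschura U D 2026 arXiv:2609.09485

[7] Bray-Ali N 2026 arXiv:2603.28805

[8] Vinti J P 1972 *Celest. Mech.* **5** 204

[9] Hills J G 1986 *Astron. J.* **92** 986

[10] Nobili A M *et al* 1990 *ESA J.* **14** 389

[11] Sahni V and Shtanov Yu 2006 arXiv:gr-qc/0606063

[12] Heiskanen W A and Moritz H 1967 *Physical Geodesy* (San Francisco: Freeman)

[13] Gundlach J H, Adelberger E G, Heckel B R and Swanson H E 1996 *Phys. Rev. D* **54** R1256

[14] Banach S 1938 *Studia Math.* **7** 36

[15] Everitt C W F *et al* 2015 *Class. Quantum Grav.* **32** 224001

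[16] Andreas B *et al* 2011 *Phys. Rev. Lett.* **106** 030801

[17] Lee J, Kim Y-J, Lee K, Lee S and Kim S-W 2010 *Nature Photon.* **4** 716

[18] Zanoni C *et al* 2015 *J. Phys.: Conf. Ser.* **610** 012022

[19] Bortoluzzi D *et al* 2021 *Adv. Space Res.* **67** 504

[20] Paik H J 1979 *Phys. Rev. D* **19** 2320
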